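\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\A{{\cal A}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\R{{\cal R}}
\def\PW{{\cal P}}
\def\Co{\mathbb{C}}
\def\Rl{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sph{\mathbb{S}}
\def\id{{\rm id}}
\def\ot{\otimes}
\def\eps{\epsilon}
\def\hf{{\textstyle\frac12}}
\def\ov{\overline}
\def\fine{\hskip5pt \vrule height4pt width4pt depth0pt \par\medskip}

\begin{document}

\title{Quantum frame bundles of the even spheres and the octonionic Hopf fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
It is shown that for every $m\geq2$ and $0<q<1$ the spin frame bundle
$Spin(2m+1)\to\sph^{2m}$ deforms to a Hopf--Galois extension with structure
group $Spin_q(2m)$, although the latter is not a quantum subgroup of
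$Spin_q(2m+1)$. The homogeneous coordinate ring of the deformation is flat and
covariant under the quantum conformal group. The $K$--theory and the charges of
all the associated vector bundles are the classical ones. For $m=4$ one obtains
a $q$--deformation of the last Hopf fibration $\sph^{15}\to\sph^8$, with the
Vaksman--Soibelman seven--sphere as fibre.
\end{abstract}

\medskip
\noindent
{\bf Math.Subj.Classification}: 16T05, 17B37, 46L80, 58B32, 58B34

\section{Introduction}

Among principal bundles, the homogeneous ones are the easiest to deform with a
Drinfeld--Jimbo structure group. A quantum subgroup gives at once a comodule
algebra with bijective canonical map, that is, a Hopf--Galois extension. This is
the origin of the $q$--monopole \cite{BM} and of the bundles over odd spheres
\cite{Me} and flag manifolds (see \cite{CO}). The range of the method is narrow,
because up to torus factors quantum subgroups correspond to subdiagrams of the
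Dynkin diagram.

A basic bundle that is left out is the spin frame bundle of an even sphere,
\begin{equation}\label{frame}
Spin(2m)\longrightarrow Spin(2m+1)\longrightarrow \sph^{2m}\;,\qquad m\geq2\;.
\end{equation}
(Odd spheres present no difficulty, since the frame bundle of $\sph^{2m-1}$
reduces to $SU(m)\to\sph^{2m-1}$.) The tangent bundle and the Bott generator are
associated to (\ref{frame}). So are the quaternionic Hopf fibration
$\sph^7\to\sph^4$, for $m=2$, and the octonionic one $\sph^{15}\to\sph^8$, for
$m=4$.

The quaternionic fibration has been deformed in several ways. Bonechi, Ciccoli
and Tarlini \cite{BCT} replaced the structure group by a coalgebra. With
D\c{a}browski they proved that the canonical map is bijective, and proposed as
the next step the computation of the charges of all the associated bundles
\cite{BCDT}. Hopf--Galois versions with other total spaces were found in
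\cite{LPR,BL}. An instanton projection over the suspension of $SU_q(2)$ was given
in \cite{DLM}, and bundles obtained by gluing appear in \cite{Pf} and, as joins,
in \cite{DHH}. In higher dimension there are spinor projections on quantum
spheres \cite{HL}, with no principal bundle behind them, and there are the twists
of (\ref{frame}) by a cocycle on the maximal torus (see \cite{ABPS}), which do not
change the tensor category of representations. We know of no $q$--deformation in
the literature of the family (\ref{frame}), or of the octonionic fibration.

In this paper we construct both. For all $m\geq2$ and $0<q<1$ we obtain a
principal bundle with the Hopf algebra of $Spin_q(2m)$ as structure group and
with an explicit strong connection. It belongs to a continuous field of
$C^*$--algebras that ends at (\ref{frame}) and along which $K$--theory is
constant, and we compute the charge of every associated vector bundle
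(Theorem \ref{main}). Triality then gives a quantum fifteen--sphere fibred over a
quantum eight--sphere (Theorem \ref{hopf}). The fibre is the sphere $\sph^7_q$
that serves as total space in \cite{BCT,BCDT}.

Two observations are behind the construction. The first is that the diagram
$D_m$ contains two copies of $A_{m-1}$ that meet in $A_{m-2}$. They give two
trivializations of one quantum bundle over the equator, hence a clutching
function. Gluing cones along it in the manner of \cite{DHH} would give only a
topological deformation, with no control at the poles. The second observation is
that the structure group, which is not a quantum subgroup of the isometry group of
the sphere, is a quantum subgroup of the conformal group $Spin(2m+1,1)$. We let
the radial coordinate $q$--commute with the fibre. With the right exponents, the
homogeneous coordinates of the glued bundle generate a real form of a quantized
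parabolic base affine space of $Spin(2m+2,\Co)$. In particular the deformation is
flat: in each degree there are as many polynomials as for $q=1$. Quantum parabolic
quotients have been used for principal bundles over complex projective varieties
in \cite{AFL}, and a flat deformation of the complex half--spin space $\Co^{16}$
is known from \cite{Zw}. What is needed here is a real structure for which such
algebras describe compact quantum spaces.

Section 2 contains the construction and Section 3 the main statements. Flatness
is proved in Section 4, the $K$--theory is computed in Section 5, and Section 6
treats the octonionic case.

\section{The quantum even spheres and their frames}

We fix $m\geq2$ and $0<q\leq1$. For a compact connected Lie group $\Gamma$ whose
roots have squared length $2$, the quantized enveloping algebra is generated by
the maximal torus and by $X^+_\alpha$, $X^-_\alpha=(X^+_\alpha)^*$ for $\alpha$
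simple, with
$$
\Delta(X^\pm_\alpha)=X^\pm_\alpha\ot k_\alpha^{-1}+k_\alpha\ot X^\pm_\alpha\;.
$$
Here $k_\alpha$ acts by $q^{(\alpha,\mu)/2}$ on vectors of weight $\mu$. The Hopf
$*$--algebra $\A(\Gamma_q)$ is spanned by the coefficients
$c_{\xi,v}=\langle\xi,\cdot\,v\rangle$ of finite dimensional unitary modules, and
$c_{\xi,v}c_{\eta,w}=c_{\xi\ot\eta,v\ot w}$. We use the following standard facts
\cite{Jo,NT}. Branching and tensor product multiplicities do not depend on $q$.
The algebra $\A(\Gamma_q)$ has no zero divisors. Its completion $C(\Gamma_q)$ is of
type I, with faithful Haar state $h$ and bounded counit. A minuscule module has an
orthonormal weight basis in which $X^\pm_\alpha e_\mu=e_{\mu\pm\alpha}$, or $0$ if
$\mu\pm\alpha$ is not a weight.

Let $K=Spin(2m)$, with simple roots $\alpha_i=\eps_i-\eps_{i+1}$ for $i<m$ and
$\alpha_m=\eps_{m-1}+\eps_m$. We write $V_\mu$ for the irreducible module of
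highest weight $\mu$ and $g^\mu$ for its unitary matrix of coefficients, and we put
$\omega=(\hf,\dots,\hf)$. The sum $\Sigma$ of the two half--spin modules has the
basis $e_\sigma$, $\sigma\in\{\pm\hf\}^m$. The entries of its matrix $g$ generate
$\A(K_q)$ and satisfy
\begin{equation}\label{star}
(g_{\kappa\sigma})^*=(-q)^{(\rho,\kappa-\sigma)}g_{-\kappa,-\sigma}\;,\qquad
\rho=(m-1,\dots,1,0)\;.
\end{equation}
Since $V_\mu\ot\Sigma$ is the sum of the $V_{\mu+\sigma}$ with $\mu+\sigma$
dominant, an induction gives
\begin{equation}\label{occur}
V_\mu\subset\Sigma^{\ot d}\quad\Longleftrightarrow\quad
d/2-\mu_1\in\{0,1,2,\dots\}\;.
\end{equation}
Let $\tau$ denote the change of sign of the last coordinate, and also the matrix
$e_\sigma\mapsto e_{\tau\sigma}$. Then $g\mapsto\tau g\tau$ is the automorphism of
$\A(K_q)$ that exchanges $\alpha_{m-1}$ and $\alpha_m$.

In a right $\A(K_q)$--comodule $*$--algebra with coaction $\delta$, a
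\emph{multiplet of type $\mu$} is a row $p=(p_b)$ with
$\delta(p_b)=\sum_ap_a\ot g^\mu_{ab}$. The entries of the multiplets span the
algebra. Because $g^\mu$ is unitary,
\begin{equation}\label{coinv}
p\,p'^*=\textstyle\sum_a p_a(p'_a)^*\quad
\mbox{is coinvariant if $p,p'$ have the same type.}
\end{equation}

Let $H\subset K$ be the double cover of $U(m)$ generated by the maximal torus and
the roots $\alpha_1,\dots,\alpha_{m-1}$. Let $L\subset H$ be the stabilizer of the
last basis vector of $\Co^m$; it is generated by the connected torus $\ker\eps_m$
and by $\alpha_1,\dots,\alpha_{m-2}$. Both give quantum subgroups, and we denote by
$u$ the restriction of $g$ to $H_q$. The right $L_q$--invariants in $\A(H_q)$ form
the Vaksman--Soibelman algebra $\A(\sph^{2m-1}_q)$ \cite{VS}. It is generated as a
$*$--algebra by the last column $z_1,\dots,z_m$ of the matrix of $\Co^m$. Our base
space is its suspension,
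$$
B=C(\sph^{2m}_q)=\{f\in C([0,\infty],C(\sph^{2m-1}_q))\ |\
f(0),f(\infty)\in\Co\}\;,
$$
which for $m=2$ is the four--sphere of \cite{DLM}. If $r$ is the coordinate on
$[0,\infty]$ and
$$
c_+=(1+r^2)^{-1/2}\;,\qquad c_-=r(1+r^2)^{-1/2}\;,
$$
then $B$ is generated by $c_\pm^2$ and the $c_+c_-z_i$.

Over the equator we take the induced bundle, that is, the cotensor product
$$
\E=\A(H_q)\,\Box_{\A(L_q)}\,\A(K_q)\subset\A(H_q)\ot\A(K_q)\;,\qquad
\delta=\id\ot\Delta\;.
$$
Its coinvariants are $\A(\sph^{2m-1}_q)$. We omit the tensor sign between the two
factors. The Hopf $*$--algebra maps $g\mapsto u$ and $g\mapsto\tau u\tau$ have the
same restriction to $L_q$. Therefore
$$
j_+(g)=ug\;,\qquad j_-(g)=\tau u\tau g
$$
define two injective equivariant $*$--homomorphisms $\A(K_q)\to\E$. The matrices
$g_+=ug$ and $g_-=u\tau g$ are unitary, and
\begin{equation}\label{clutch}
g_-=\gamma\, g_+\;,\qquad\gamma=u\tau u^*\;.
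\end{equation}
By (\ref{coinv}) the clutching matrix $\gamma$ has entries in $\A(\sph^{2m-1}_q)$.

We now add the radial direction. Give
$c_{\xi,v}\ot c_{\eta,w}\in\A(H_q)\ot\A(K_q)$ the \emph{bidegree} $(k,l)$, where $k$
and $l$ are the last coordinates of the weights of $v$ and of $\eta$. The subalgebra
$\E$ is graded, since $\eps_m$ is orthogonal to the roots of $L$, and $\delta$
preserves the bidegree. Let $\D$ be the skew Laurent extension of
$\A(H_q)\ot\A(K_q)$ by two commuting, selfadjoint and coinvariant elements $y_+,y_-$
such that
\begin{equation}\label{twist}
y_\pm\,x=q^{(\pm l-k)/2}\,x\,y_\pm\qquad\mbox{for $x$ of bidegree $(k,l)$.}
\end{equation}
It is a $*$--algebra without zero divisors. The entries of $g_\pm$ are sums of terms
with $k=\pm l$, so they commute with $y_\pm$. Define
\begin{equation}\label{psi}
\psi=\begin{pmatrix}y_+\,g_+\\ y_-\,g_-\end{pmatrix},\qquad N=y_+^2+y_-^2\;,
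\qquad\mbox{so that}\quad\psi^*\psi=N\cdot1\;.
\end{equation}
The rows of $\psi$ are labelled by $(\kappa,\pm)$. The \emph{homogeneous coordinate
ring} is the subalgebra $\R=\bigoplus_d\R_d$ of $\D$ generated by the entries of
$\psi$, graded by the total degree in $y_+,y_-$. From (\ref{star}) and
$\tau\rho=\rho$ we get
\begin{equation}\label{psistar}
(\psi_{(\kappa,\pm),\sigma})^*=(-q)^{(\rho,\kappa-\sigma)}
\psi_{(-\kappa,\pm),-\sigma}\;,
\end{equation}
hence $\R$ is a $*$--algebra.

For $q\neq1$ the element $N$ is not central, so instead of putting $N=1$ we pass to
fractions of degree zero, with $r=y_-y_+^{-1}$. Let $\ov\E$ be the closure of $\E$ in
$C(H_q)\ot C(K_q)$, and let $(U^l\xi)(r)=\xi(q^lr)$ on $L^2((0,\infty),dr/r)$. We
identify $x\in\E$ of bidegree $(k,l)$ with $x\ot U^l$, and $f\in C[0,\infty]$ with the
multiplication operator $1\ot f$. Then
$$
f(r)\,x=x\,f(q^{-l}r)\;,
$$
in agreement with (\ref{twist}), and the closed span $D$ of the products $f(r)x$ is a
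$C^*$--algebra. The products with $f\in C_0(0,\infty)$ span a dense subspace of an
essential ideal. After a Fourier transform this ideal is the regular representation of
the crossed product $\ov\E\rtimes\Rl$ for the action $x\mapsto q^{-isl}x$. The
evaluations $f(r)x\mapsto f(0)x$ and $f(r)x\mapsto f(\infty)x$ are strong limits of
conjugations by dilations, so they extend to $*$--homomorphisms $D\to\ov\E$. For every
$a\in D$ the difference $a-c_+^2a(0)-c_-^2a(\infty)$ lies in $\ov\E\rtimes\Rl$. The
total space of our bundle is
$$
C(P_q)=\{a\in D\ |\ a(0)\in j_+(C(K_q))\,,\ a(\infty)\in j_-(C(K_q))\}\;.
$$

Every $x\in\R_d$ has a unique expression $x=\sum_by_+^{d-b}y_-^bx_b$ with $x_b\in\E$.
We call
$$
N^{-d/2}x:=\textstyle\sum_bc_+^{d-b}c_-^b\,x_b
$$
a \emph{fraction}. The map $x\mapsto N^{-d/2}x$ is injective on $\R_d$, because the
functions $c_+^{d-b}c_-^b$ are linearly independent.

\begin{lemma}\label{basic}
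The coaction $\delta$ extends to $C(P_q)$, with fixed point algebra $B$. All fractions
belong to $C(P_q)$, and the matrix
$$
\Psi=N^{-1/2}\psi=\begin{pmatrix}c_+\,g_+\\ c_-\,g_-\end{pmatrix}
$$
satisfies $\Psi^*\Psi=1$.
\end{lemma}
{\it Proof}. As $\delta$ preserves the bidegree, it extends to $D$ by fixing the
functions of $r$. It preserves
$C(P_q)=c_+^2j_+(C(K_q))+c_-^2j_-(C(K_q))+\ov\E\rtimes\Rl$. Averaging with $h$ shows that
the fixed points in $D$ are the closed span of the $f(r)x$ with $x\in\A(\sph^{2m-1}_q)$.
Such $x$ have $l=0$, so this span is $C([0,\infty],C(\sph^{2m-1}_q))$. The fixed points in
$j_\pm(C(K_q))$ are the scalars, and the first claim follows.

The fraction of a monomial in the entries of $\psi$ vanishes at $0$ unless all the
factors come from the upper block, and in that case its value lies in the image of $j_+$.
The same holds at $\infty$ for the lower block and $j_-$. Finally $\gamma$ is unitary and
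commutes with $r$, so
$\Psi^*\Psi=g_+^*(c_+^2+\gamma^*c_-^2\gamma)g_+=1$. \fine

\section{The $Spin_q(2m)$ principal bundle $P_q$ over $\sph^{2m}_q$}

Let $\PW\subset C(P_q)$ be the dense $*$--subalgebra spanned by the entries of
multiplets. It is a Hopf--Galois extension of $B$ if the canonical map
$$
\chi:\PW\ot_B\PW\longrightarrow\PW\ot\A(K_q)\;,\qquad p'\ot_Bp\mapsto p'\delta(p)
$$
is bijective. By \cite{BDH} this is equivalent to the freeness of the action on $C(P_q)$.
A strong connection is a unital bicolinear map $\ell:\A(K_q)\to\PW\ot\PW$ that lifts
$f\mapsto\chi^{-1}(1\ot f)$ \cite{BH}.

Let $\Psi^{\ot d}$ be the matrix with entries
$\Psi_{s_1\sigma_1}\cdots\Psi_{s_d\sigma_d}$. For each $\mu$ put $d=2\mu_1$, choose by
(\ref{occur}) an isometric intertwiner $\iota_\mu:V_\mu\to\Sigma^{\ot d}$, and define
\begin{equation}\label{ell}
\Psi^\mu=\Psi^{\ot d}\iota_\mu\;,\qquad {\sf e}_\mu=\Psi^\mu(\Psi^\mu)^*\;,\qquad
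\ell(g^\mu_{ab})=\sum_I(\Psi^\mu_{Ia})^*\ot\Psi^\mu_{Ib}\;.
\end{equation}
We write $\widetilde V_\lambda$ for the irreducible modules of $Spin_q(2m+2)$. The main
result is the following.

\begin{theorem}\label{main}
Let $m\geq2$ and $0<q\leq1$.
\begin{itemize}
\item[{\rm(i)}] The canonical map is bijective and $\ell$ is a strong connection. The
module of multiplets of type $\mu$ is the finitely generated projective $B$--module
defined by the projection ${\sf e}_\mu$.

\item[{\rm(ii)}] For $q=1$ the bundle is {\rm(\ref{frame})}.

\item[{\rm(iii)}] The ring $\R$ is a left comodule $*$--algebra over
$\A(Spin_q(2m+1,1))$, and this coaction commutes with $\delta$. As a bicomodule
\begin{equation}\label{flat}
\R_d\simeq\bigoplus_{d/2-\mu_1\in\{0,1,\dots\}}\widetilde V^{\,*}_{(d/2,\mu)}\ot V_\mu\;,
\end{equation}
so $\dim\R_d$ does not depend on $q$. The fractions span a dense subspace of $C(P_q)$.
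Each of the two stereographic charts $\sum_dy_\pm^{-d}\R_d$ is a smash product
$\A(\Rl^{2m}_q)\#\A(K_q)$, where $\A(\Rl_q^{2m})$ is the quantum Euclidean space
generated by the $r^{\pm1}z_i$ and their adjoints.

\item[{\rm(iv)}] The algebras $C(P_q)$ form a continuous field over $(0,1]$, and each of
them is $KK$--equivalent to $C(Spin(2m+1))$.

\item[{\rm(v)}] The group $K_0(B)$ is free on $[1]$ and
$\beta=[{\sf e}_\omega]-2^{m-1}[1]$. For every $\mu$ one has
$[{\sf e}_\mu]=\dim V_\mu\,[1]+n(\mu)\,\beta$, where the charge is
\begin{equation}\label{charge}
n(\mu)=\prod_{i=1}^m\frac{l_i}{a_i}\ \prod_{i<j}\frac{l_i^2-l_j^2}{a_i^2-a_j^2}\;,
\qquad l_i=\mu_i+m-i\;,\quad a_i=\hf+m-i\;.
\end{equation}
In particular the extension is not cleft.
\end{itemize}
\end{theorem}
{\it Proof}. (i) Summing over $s_1,s_2,\dots$ in this order and using Lemma \ref{basic},
we see that $\Psi^{\ot d}$ is an isometry. Hence $(\Psi^\mu)^*\Psi^\mu=1$. The rows of
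$\Psi^\mu$ are multiplets of type $\mu$. It follows that $\ell$ is bicolinear and that
$$
\chi(\ell(g^\mu_{ab}))=\sum_{I,c}(\Psi^\mu_{Ia})^*\Psi^\mu_{Ic}\ot g^\mu_{cb}
=1\ot g^\mu_{ab}\;.
$$
Thus $p\ot f\mapsto p\,\ell(f)$ is a right inverse of $\chi$. If $p$ is a multiplet of type
$\mu$, this map sends $\chi(1\ot_Bp_b)$ to
$$
\sum_{I,a}p_a(\Psi^\mu_{Ia})^*\ot_B\Psi^\mu_{Ib}
=1\ot_B\sum_{I,a}p_a(\Psi^\mu_{Ia})^*\Psi^\mu_{Ib}=1\ot_Bp_b\;,
$$
where we used (\ref{coinv}). By left $\PW$--linearity it is also a left inverse. The maps
$p\mapsto p(\Psi^\mu)^*$ and $b\mapsto b\Psi^\mu$ are inverse isomorphisms between the
multiplets of type $\mu$ and the rows $b$ over $B$ with $b=b\,{\sf e}_\mu$.

(ii) For $q=1$ put $r=\tan\theta$. The spectrum of $C(P_1)$ is
$[0,\pi/2]\times(H\times_LK)$, with the two ends collapsed onto $K$ by $(u,g)\mapsto ug$ and
$(u,g)\mapsto\tau u\tau g$. Now $\Sigma$ is the spin module of $Spin(2m+1)\supset K$, and
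$\tau=X^++X^-$ for the short simple root. So $e^{i\theta\tau}$ belongs to $Spin(2m+1)$,
commutes with $L$, and rotates by $2\theta$ a plane through the poles. The map
$$
(\theta,u,g)\longmapsto u\,e^{i\theta\tau}g=\cos\theta\;ug+i\sin\theta\;u\tau g
$$
is therefore well defined on the spectrum and $K$--equivariant. On the bases it induces the
homeomorphism from the suspension of $H/L$ to $\sph^{2m}$ given by polar coordinates. Hence
it is an isomorphism of bundles. The nonzero entries of $\Psi$ become, up to factors $i$, the
coefficients of the spin representation.

Part (iii) is proved in Section 4, and parts (iv) and (v) in Section 5. \fine

Bundles with other fibres are obtained as follows. Let $\F\subset\A(K_q)$ be a unital
$*$--subalgebra with $\Delta(\F)\subset\A(K_q)\ot\F$. It is spanned by the $c_{\xi,v}$ with
$\xi\in V_\mu$ and $v$ in certain subspaces $V_\mu^\F\subset V_\mu$. For a right comodule
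$*$--algebra $M$, the associated bundle with fibre $\F$ is the $*$--algebra
$$
M^\F=\{x\in M\ |\ \delta(x)\in M\ot\F\}\simeq M\,\Box_{\A(K_q)}\,\F\;.
$$
It is spanned by the elements $pv=\sum_bp_bv_b$, where $p$ is a multiplet of type $\mu$ and
$v\in V_\mu^\F$.

\begin{theorem}\label{hopf}
Let $m=4$. There is such a subalgebra $\F\simeq\A(\sph^7_q)$ of $\A(Spin_q(8))$ for which the
algebras $\A(\mathbb{O}^2_q):=\R^\F$ and $C(\sph^{15}_q):=\ov{\PW^\F}$ have the following
properties.
\begin{itemize}
\item[{\rm(i)}] $\A(\mathbb{O}^2_q)$ is a comodule $*$--algebra over $\A(Spin_q(9,1))$, without
zero divisors and with Hilbert series $(1-t)^{-16}$. It is generated by sixteen elements
$\phi_s$ of degree one, and $\sum_s\phi_s^*\phi_s=N$. Its fractions span a dense subspace of
$C(\sph^{15}_q)$.
\item[{\rm(ii)}] The inclusions $C(\sph^8_q)\subset C(\sph^{15}_q)$ form a continuous field,
whose fibre at $q=1$ is the octonionic Hopf fibration.
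\item[{\rm(iii)}] For all $q$, $K_0(C(\sph^{15}_q))=\Z[1]$ and $K_1(C(\sph^{15}_q))\simeq\Z$.
\end{itemize}
\end{theorem}
The proof is given in Section 6. The total space of a linear $\sph^7$--bundle over $\sph^8$ with
Euler number $e$ has $K^0=\Z\oplus\Z/e\Z$. Thus (iii) is the form in which Hopf invariant one
survives the deformation.

\section{Proof of flatness and conformal covariance}

Let $G=Spin(2m+2)$, with simple roots $\beta_i=\eps_i-\eps_{i+1}$ for $i\leq m$ and
$\beta_{m+1}=\eps_m+\eps_{m+1}$. Let $\widetilde\Sigma$ be the sum of its half--spin modules and
$t=(t_{s,s'})$ the corresponding matrix, $s,s'\in\{\pm\hf\}^{m+1}$. In labels we abbreviate
$\pm\hf$ to $\pm$. The subdiagrams $\beta_2,\dots,\beta_{m+1}$ and $\beta_1,\dots,\beta_{m-1}$ give
Hopf algebra maps from $\A(G_q)$ onto $\A(K_q)$ and $\A(H_q)$,
$$
\pi_K(t_{(a,\kappa),(b,\sigma)})=\delta_{ab}\,g_{\kappa\sigma}\;,\qquad
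\pi_H(t_{(\kappa,a),(\sigma,b)})=\delta_{ab}\,u_{\kappa\sigma}\;.
$$

Let $\R'\subset\A(G_q)$ be generated by the elements $t_{s,(+,\sigma)}$. It carries the left
coaction $\Delta$ and the right coaction $\delta=(\id\ot\pi_K)\Delta$. Denote by
$W_i\subset\widetilde\Sigma$ the span of the $e_s$ with $s_i=\hf$. The products of $d$ generators
span the space $\R'_d$ of coefficients $c_{\xi,v}$ with $v\in W_1^{\ot d}$, and
$W_1^{\ot d}\simeq\Sigma^{\ot d}$ as a $K_q$--module. The first coordinate of the weight is maximal
on $W_1^{\ot d}$, so $X^+_{\beta_1}$ kills this space. Hence a $K_q$--highest vector of weight $\mu$
in it is $G_q$--highest of weight $(d/2,\mu)$. By (\ref{occur}) and the Peter--Weyl decomposition,
$\R'_d$ is the right hand side of (\ref{flat}), and $\R'=\bigoplus_d\R'_d$.

\begin{proposition}\label{iso}
There is an algebra isomorphism $\Phi:\R'\to\R$ with $\Phi(t_{s,(+,\sigma)})=\psi_{s,\sigma}$.
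\end{proposition}

\subsection{Construction of $\Phi$}

We start from the character of $\R'$ that corresponds to a frame at the north pole.

\begin{lemma}
There is a homomorphism $\zeta:\R'\to\Co$ with $\zeta(t_{s,(+,\sigma)})=\delta_{s,(\sigma,+)}$.
\end{lemma}
{\it Proof}. Let $J_i:W_i\to W_{i+1}$ exchange the coordinates $i$ and $i+1$ in the labels of the
basis. Take a tensor product $v\in W_i^{\ot d}$ of basis vectors, of weight $\lambda$, and put
$n=(\lambda,\beta_i)$. For the copy of $SU_q(2)$ attached to $\beta_i$, exactly $n$ factors of $v$ are
highest vectors of doublets and the others are invariant. Therefore
$J_i^{\ot d}v=(X^-_{\beta_i})^nv/[n]!$, where $[n]!$ is the symmetric $q$--factorial.

Put $J=J_m\cdots J_1$, so that $Je_{(+,\sigma)}=e_{(\sigma,+)}$. By the above, $J^{\ot d}$ acts on the
vectors of weight $\lambda$ in $W_1^{\ot d}$ as an element $X_\lambda$ of the enveloping algebra that
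depends only on $\lambda$. The algebra $\R'$ is graded by the weight of $v$ in $c_{\xi,v}$. Evaluation on
$X_\lambda$ in degree $\lambda$ thus gives a well defined functional
$\zeta(c_{\xi,v})=\langle\xi,J^{\ot d}v\rangle$, and this formula shows that it is multiplicative. \fine

Next we move along a meridian. Let $\pi$ be the restriction from $G_q$ to the product of the two
commuting copies of $SU_q(2)$ attached to $\beta_m$ and $\beta_{m+1}$. If $\sigma_m=\hf$, then
$e_{(\sigma,+)}$ is the highest vector of a doublet for $\beta_{m+1}$ and is invariant for $\beta_m$. If
$\sigma_m=-\hf$, it is the lowest vector of a doublet for $\beta_m$ and is invariant for $\beta_{m+1}$. In
both cases the other vector of the doublet is $e_{(\tau\sigma,-)}$. So the column $(\sigma,+)$ of $\pi(t)$
has two nonzero entries, which depend only on $l=\sigma_m$:
$$
{\sf a}_l=\pi(t_{(\sigma,+),(\sigma,+)})\;,\qquad{\sf b}_l=\pi(t_{(\tau\sigma,-),(\sigma,+)})\;.
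$$
A column of the fundamental matrix of $SU_q(2)$ generates a quantum plane. Hence these four elements
generate the algebra ${\cal T}$ with defining relations
\begin{equation}\label{plane}
{\sf a}_l{\sf a}_{l'}={\sf a}_{l'}{\sf a}_l\;,\qquad{\sf b}_l{\sf b}_{l'}={\sf b}_{l'}{\sf b}_l\;,\qquad
{\sf a}_l{\sf b}_{l'}=q^{l+l'}{\sf b}_{l'}{\sf a}_l\;,\qquad l,l'=\pm\hf\;.
\end{equation}

Apply to $\R'$ the coaction $\delta$, then $\Delta$ twice, and then $\pi_H\ot\pi\ot\zeta\ot\id$. The result
is a homomorphism $\R'\to\A(H_q)\ot{\cal T}\ot\A(K_q)$ with
\begin{equation}\label{phi0}
\begin{array}{rcl}
t_{(\kappa,+),(+,\sigma)}&\longmapsto&\sum_\nu u_{\kappa\nu}\ot{\sf a}_{\nu_m}\ot g_{\nu\sigma}\;,\\[4pt]
t_{(\kappa,-),(+,\sigma)}&\longmapsto&\sum_\nu u_{\kappa,\tau\nu}\ot{\sf b}_{\nu_m}\ot g_{\nu\sigma}\;.
\end{array}
\end{equation}
Let ${\cal U}$ be the group algebra of $(\hf\Z)^2$, with basis $T^{k,l}$ of bidegree $(k,l)$, extended by
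invertible elements $y_\pm$ according to (\ref{twist}). In ${\cal U}$ we have
$$
(T^{l,l}y_+)(T^{-l',l'}y_-)=q^{l'}\,T^{l-l',l+l'}y_+y_-=q^{l+l'}(T^{-l',l'}y_-)(T^{l,l}y_+)\;,
$$
and $y_\pm$ commutes with $T^{\pm l,l}$. So ${\sf a}_l\mapsto T^{l,l}y_+$ and ${\sf b}_l\mapsto T^{-l,l}y_-$
respect (\ref{plane}) and define a homomorphism ${\cal T}\to{\cal U}$. On the other hand $\D$ embeds in
$\A(H_q)\ot{\cal U}\ot\A(K_q)$, by multiplying each element of bidegree $(k,l)$ by $T^{k,l}$. Under these
two maps the right hand sides of (\ref{phi0}) become the entries of $ug\,y_+$ and $u\tau g\,y_-$. This gives
a surjective homomorphism $\Phi:\R'\to\R$ with the required values.

\subsection{Injectivity of $\Phi$}

One sees on generators that $\Phi$ commutes with $\delta$ and with the left coaction of $\A(H_q)$. It also
takes the degree $d$ and the last coordinate $n$ of the weight of $\xi$ in $c_{\xi,v}$ to the degrees
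$d/2\pm n$ in $y_\pm$. The kernel is therefore stable under both coactions and homogeneous for both gradings.

Consider first the coinvariants $\bigoplus_k\widetilde V^{\,*}_{k\eps_1}$, which form the quantum light cone.
Let $v_{\pm i}$ be the basis of the vector module $\widetilde V_{\eps_1}$, and put
$x_{\pm i}=c_{v_{\pm i},v_1}$. The element $X_{\eps_1}=X^-_{\beta_m}\cdots X^-_{\beta_1}$ sends $v_1$ to
$v_{m+1}$. For the two copies of $SU_q(2)$, the vectors $v_{m+1},v_m,v_{-m},v_{-m-1}$ span a product of two
doublets, and the column of $v_{m+1}$ has the entries
${\sf a}_-{\sf a}_+$, ${\sf b}_-{\sf a}_+$, ${\sf a}_-{\sf b}_+$, ${\sf b}_-{\sf b}_+$. Hence, up to nonzero
scalars,
\begin{equation}\label{cone}
\Phi(x_{\pm(m+1)})=y_\pm^2\;,\qquad\Phi(x_i)=y_+y_-z_i\;,\qquad\Phi(x_{-i})=y_+y_-z_i^*\qquad(i\leq m)\;.
\end{equation}
By the classical decomposition of harmonic polynomials, $\widetilde V_{k\eps_1}$ is multiplicity free under
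$H_q$ and the last coordinate of the weight. Its components have the highest weights
$c\eps_1-e\eps_m+(a-b)\eps_{m+1}$, with $a,b,c,e\geq0$ and $a+b+c+e=k$. The corresponding component of the
coinvariants contains the monomial $x_{m+1}^a\,x_{-m-1}^b\,x_1^c\,x_{-m}^e$. Its image is not zero, because
$\D$ has no zero divisors. So $\Phi$ is injective on the coinvariants.

If the kernel were not zero, it would contain the $c_{\xi,v}$ for all $v\in V_\mu\subset\widetilde V_\lambda$,
for some $\lambda=(d/2,\mu)$ and some $\xi\neq0$ in $\widetilde V_\lambda$. Let $V_{\mu'}$ be the dual of $V_\mu$
and $\lambda'=(d/2,\mu')$. Let $w\neq0$ be a $K_q$--invariant vector of $V_\mu\ot V_{\mu'}$, and let
$M\subset\widetilde V_\lambda\ot\widetilde V_{\lambda'}$ be the $G_q$--module it generates. For every
$\eta\in\widetilde V_{\lambda'}$ the element $c_{\xi\ot\eta,w}$ is coinvariant and lies in the kernel, so it
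vanishes. This means that $\xi$ is orthogonal to the image of the contraction
$M\ot\widetilde V_{\lambda'}^{\,*}\to\widetilde V_\lambda$. That map is a nonzero intertwiner into an irreducible
module, hence surjective, and $\xi=0$. This contradiction proves Proposition \ref{iso}, and with it
(\ref{flat}). \fine

\subsection{The real form, the charts and the fractions}

Define
$$
(t_{(\kappa,a),(\sigma,b)})^\star=(-q)^{(\rho,\kappa-\sigma)}\,t_{(-\kappa,a),(-\sigma,b)}\;.
$$
Compare this with (\ref{star}) for $G$, whose Weyl vector is $(\rho,0)+\eps_1+\dots+\eps_m$. One finds that
$\star$ is the compact involution composed with two Hopf algebra automorphisms: the exchange of $\beta_m$ and
$\beta_{m+1}$, and the conjugation by a complex torus element that multiplies $t_{(\kappa,a),(\sigma,b)}$ by
$(-q)^{\sum_i(\kappa_i-\sigma_i)}$. So $\star$ extends to an antilinear, antimultiplicative and comultiplicative
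map, and the formula shows that it is involutive. For $q=1$ the product of the two automorphisms is the Cartan
involution. In the vector representation it is the conjugation by $-1$ on the first $2m$ coordinates and by a
reflection on the last two. The real form is therefore $Spin(2m+1,1)$, and we write $\A(Spin_q(2m+1,1))$ for
$(\A(G_q),\star)$. By Proposition \ref{iso} the formula
$\psi_{s,\sigma}\mapsto\sum_{s'}t_{s,s'}\ot\psi_{s',\sigma}$ defines a coaction on $\R$ that commutes with
$\delta$. By (\ref{psistar}) it is a $*$--homomorphism.

Let ${\cal C}_\pm=\sum_dy_\pm^{-d}\R_d$. The elements (\ref{cone}) generate the coinvariants of $\R$, and they
commute with $y_\pm$ up to scalars. So ${\cal C}_\pm$ is stable under left multiplication by $\A(\Rl^{2m}_q)$.
It is also stable under left multiplication by the entries of $g_\pm$. Conversely, let $p$ be a multiplet of type
$\mu$ in $y_\pm^{-d}\R_d$. The entries of $y_\pm^d\,p\,j_\pm(g^\mu)^*y_\pm^d$ are coinvariants of $\R_{2d}$. By
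(\ref{cone}) and $\sum_iz_i^*z_i=1$, the entries of $p\,j_\pm(g^\mu)^*$ then lie in $\A(\Rl_q^{2m})$. Thus
${\cal C}_\pm=\A(\Rl^{2m}_q)\,j_\pm(\A(K_q))$ is an algebra with coinvariants $\A(\Rl^{2m}_q)$. Since $j_\pm$ is a
map of comodule algebras, it is a smash product.

Finally let $p$ be a multiplet of type $\mu$ in $\PW$, and $d=2\mu_1$. Write $1=f_++f_-$ in $C[0,\infty]$, with
$f_+=0$ near $\infty$ and $f_-=0$ near $0$. Then
\begin{equation}\label{patch}
p=\sum_\pm b_\pm\;c_\pm^d\,j_\pm(g^\mu)\;,\qquad b_\pm=f_\pm\,c_\pm^{-d}\;p\,j_\pm(g^\mu)^*\;.
\end{equation}
The entries of $b_\pm$ are in $B$, by (\ref{coinv}) and the boundary conditions on $p$. The entries of
$c_\pm^dj_\pm(g^\mu)$ are fractions. Left multiplication by $c_\pm^2$, $c_+c_-z_i$ or $c_+c_-z_i^*$ sends fractions
to fractions: this follows from (\ref{cone}), because $z_i$ commutes with $y_+$ and with $y_-$ up to the same
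scalar. These elements generate a dense subalgebra of $B$. Hence every multiplet is a limit of sums of multiplets
of fractions. This completes the proof of Theorem \ref{main}(iii).

\section{Proof of the invariance of $K$--theory and charges}

We call a continuous field of separable nuclear $C^*$--algebras over $(0,1]$ \emph{$K$--constant} if, for each
interval $I=[q_0,1]$, all the evaluation maps from the algebra of sections over $I$ are $KK$--equivalences. We need
two results of Neshveyev and Tuset \cite[Theorem 3.1 and Sections 5, 6]{NT}.

(a) Let $\Gamma$ be compact, semisimple and simply connected, and let $\Gamma'$ be a closed Poisson--Lie subgroup.
Then the algebras $C(\Gamma_q/\Gamma'_q)$ form a $K$--constant field, in which the coefficients of continuous
families of modules are continuous sections.

(b) Let $C(\ov{\mathbb D}_q)$ be the quantum disc and $C_0({\mathbb D}_q)$ the kernel of its restriction to the
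boundary circle. For $0\leq k<m$ there are morphisms of fields
$$
\theta_k:C(SU_q(m))\longrightarrow Z_k=C(\sph^1)\ot C(\ov{\mathbb D}_q)^{\ot k}
$$
whose kernels on $C(\sph^{2m-1}_q)$ form a chain
$0=I_{m-1}\subset\dots\subset I_0\subset I_{-1}=C(\sph^{2m-1}_q)$, and $\theta_k(I_{k-1})$ is the ideal
$Z^0_k=C(\sph^1)\ot C_0({\mathbb D}_q)^{\ot k}$ of $Z_k$.

\begin{lemma}\label{perm}
If two fields in a short exact sequence of nuclear fields are $K$--constant, so is the third. Fibrewise crossed
products by $\Rl$ and fibrewise tensor products of $K$--constant fields are $K$--constant.
\end{lemma}
{\it Proof}. The first statement follows from the six term sequences and the five lemma. Both operations preserve
continuity \cite{KW}. For crossed products we use the naturality of the Connes--Thom equivalence \cite{FS}. For
tensor products let $X,Y$ be the two algebras of sections over $I$. The multiplication $C(I)\ot X\to X$ is a
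$KK$--equivalence on each fibre. By Dadarlat's theorem \cite{Da}, a morphism of separable nuclear continuous fields
over $I$ with this property is invertible in $C(I)$--linear $KK$--theory. Tensoring with $Y$ over $C(I)$, we see that
$X\ot Y\to X\ot_{C(I)}Y$ is a $KK$--equivalence. Its composition with an evaluation is the tensor product of two
$KK$--equivalences, and the claim follows. \fine

\begin{proposition}\label{kconst}
Let $\F\subset\A(K_q)$, $0<q\leq1$, be subalgebras as in Section 3, whose closures form a $K$--constant subfield of
$C(K_q)$. Then the algebras $\ov{\PW^\F}$ form a $K$--constant continuous field.
\end{proposition}
{\it Proof}. Writing a multiplet as $p=(p\,j_+(g^\mu)^*)\,j_+(g^\mu)$ we find
$\E^\F=\A(\sph^{2m-1}_q)\,j_+(\F)$. So the closures $E=\ov{\E^\F}$ form a continuous subfield of
$C(H_q)\ot\ov\F$. (The field $C(H_q)$ is a subfield of $C(SU_q(m))\ot C(\sph^1)$.)

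Extend $\theta_k$ to $C(H_q)$ by restriction to $SU_q(m)$. Let $E_k\subset E$ be the kernel of $\theta_k\ot\id$, and
$E_{-1}=E$. The map $\id\ot h$ is faithful and sends $E$ to $C(\sph^{2m-1}_q)$. Hence $x\in E_k$ if and only if
$(\id\ot h)(x^*x)\in I_k$, and the ideals $E_k$ decrease to $E_{m-1}=0$. We claim that
$$
(\theta_k\ot\id)(E_{k-1})=Z_k^0\ot\ov\F\;.
$$
If $x\in E_{k-1}$, its image in $(Z_k/Z_k^0)\ot\ov\F$ is zero by the faithfulness of $h$. This gives one inclusion.
For the other, note that $E_{k-1}\supset I_{k-1}\,j_+(\F)$ and that
$j_+(c_{e_a,v})=\sum_bu^\mu_{ab}\ot c_{e_b,v}$, where $u^\mu$ is the restriction of $g^\mu$ to $H_q$. Since $u^\mu$ is
unitary, for $w\in Z_k^0$ and $v\in V_\mu^\F$ the image contains
$$
\sum_a\big(w\,\theta_k(u^\mu_{ab})^*\ot1\big)\,(\theta_k\ot\id)j_+(c_{e_a,v})=w\ot c_{e_b,v}\;.
$$
This proves the claim. The quotient of $C(\sph^{2m-1}_q)$ by $I_k$ is $C(\sph_q^{2k+1})$, so the fields $Z_k^0$ are
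$K$--constant by (a) and Lemma \ref{perm}. By the same Lemma so are $E_{k-1}/E_k$, $E$ and $E\rtimes\Rl$.

An element $a\in\PW^\F$ has its end values in $j_\pm(\F)$. By the first sentence of this proof, applied to multiplets
in $\PW$, the difference $a-c_+^2a(0)-c_-^2a(\infty)$ is a finite sum of products $b\,j_+(f)$, with $f\in\F$ and
$b\in B$ vanishing at both ends. Conversely $\PW^\F$ contains all these products and $c_\pm^2j_\pm(\F)$. Taking
closures we obtain an exact sequence
\begin{equation}\label{ext}
0\longrightarrow E\rtimes\Rl\longrightarrow\ov{\PW^\F}\longrightarrow\ov\F\oplus\ov\F\longrightarrow0\;.
\end{equation}
Over $I$, consider the sections $c_+^2j_+(f)+c_-^2j_-(f')+x$, where $f,f'$ are continuous sections of $\ov\F$ and $x$
is one of $E\rtimes\Rl$. They form a $C(I)$--algebra whose fibres are the extensions (\ref{ext}), so their norms are
upper semicontinuous. The norms are also lower semicontinuous, since $E\rtimes\Rl$ is a continuous field of essential
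ideals. The field is therefore continuous, and it is $K$--constant by Lemma \ref{perm}. \fine

The choice $\F=\A(K_q)$ gives Theorem \ref{main}(iv). The choice $\F=\Co$ shows that the field $B$ is $K$--constant.
The highest vectors of weight $\mu$ in $\Sigma^{\ot d}$ form a space of constant dimension that varies continuously
with $q$. We may therefore choose the range of $\iota_\mu$ continuously, and then ${\sf e}_\mu$ is a continuous section
of projections. So it is enough to prove (v) for $q=1$.

In that case ${\sf e}_\mu$ projects onto the bundle $Spin(2m+1)\times_KV_\mu$, and $\beta$ is the Bott generator
\cite{ABS}. The computation of the charge is classical, and we recall it. Let ${\rm ch}_\mu$ be the character of
$V_\mu$, and let $A_\lambda$ be the alternating sum of the $e^{w\lambda}$ over the Weyl group of $Spin(2m+1)$. This group
is generated by $\tau$ and the Weyl group of $K$, so Weyl's formula gives
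$$
b:=\frac{{\rm ch}_\mu-{\rm ch}_{\tau\mu}}{{\rm ch}_\omega-{\rm ch}_{\tau\omega}}
=\frac{A_{\mu+\rho}}{A_{\omega+\rho}}\;.
$$
As $\omega+\rho$ is the Weyl vector of $Spin(2m+1)$, $b$ is a virtual character of this group, and its dimension is the
product (\ref{charge}). The difference ${\rm ch}_\mu-b\,{\rm ch}_\omega$ is $\tau$--invariant, so it is a virtual
character of $Spin(2m+1)$ too. Representations of $Spin(2m+1)$ give trivial bundles. Hence
$[{\sf e}_\mu]-n(\mu)[{\sf e}_\omega]$ is a multiple of $[1]$, and the multiple is determined by the rank. In a cleft
extension all the associated modules are free, whereas $\beta\notin\Z[1]$. The proof of Theorem \ref{main} is complete.
\fine

\section{The Hopf fibration $\sph^{15}_q$ over $\sph^8_q$}

In this section $m=4$ and we prove Theorem \ref{hopf}. Hawkins and Landi \cite[Section 2]{HL} observed that the
Vaksman--Soibelman algebra $\A(\sph^7_q)$ coincides with the quantum Euclidean seven--sphere of \cite{FRT}. It is thus a
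left comodule $*$--algebra over $\A(Spin_q(8))$, and its generators $z_i,z_i^*$ span the vector comodule. We compose this
coaction with the symmetry of the diagram $D_4$ that takes the vector module to $V_\omega$, and call the result $\alpha$.
The polynomials of degree at most $k$ on $\sph^7_q$ have the classical weight multiplicities, so as a comodule
$$
\A(\sph^7_q)\simeq\bigoplus_{k\geq0}V_{k\omega}^*\;.
$$

Let $\varepsilon$ be the character $z_i\mapsto\delta_{i4}$, and let $\F$ be the image of the equivariant
$*$--homomorphism $\iota=(\id\ot\varepsilon)\alpha$. Both $\alpha$ and $\iota$ extend to the enveloping algebra
$C(\sph^7_q)$, and $\alpha$ is injective because the counit is bounded. The only coinvariants are the scalars, so
$(h\ot\id)\alpha(x)=h(\iota(x))1$. The left hand side is a faithful map, hence $\iota$ is injective on $C(\sph^7_q)$. The
$\iota(z_i)$ are continuous sections. The field $\ov\F$ is therefore isomorphic to $C(\sph^7_q)$, and it is $K$--constant.

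For $q=1$ the fibre is the unit sphere $Spin(8)/Spin(7)$ of a real half--spin module. The associated bundle is
$\sph^{15}=Spin(9)/Spin(7)\to Spin(9)/Spin(8)$, which is the octonionic Hopf fibration. Parts (ii) and (iii) now follow from
Theorem \ref{main}(ii) and Proposition \ref{kconst}.

It remains to prove (i). The space $V^\F_\mu$ has dimension one if $\mu=k\omega$, and it is zero otherwise. With
$\widetilde\omega=(\hf,\omega)$, formula (\ref{flat}) gives
\begin{equation}\label{sixteen}
\R^\F_d\simeq\bigoplus_{k+2n=d}\widetilde V^{\,*}_{k\widetilde\omega+n\eps_1}\;.
\end{equation}
For $q=1$ this is the decomposition under $Spin(10)$ of the polynomials of degree $d$ on the half--spin module $\Co^{16}$
\cite{HU}. This gives the Hilbert series. Take a unit vector $v\in V_\omega^\F$. The sixteen nonzero entries $\phi_s$ of the
column $\psi v$ are a basis of the $*$--invariant space $\R^\F_1$, and $\sum_s\phi_s^*\phi_s=N$ by (\ref{psi}).

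The subalgebra generated by the $\phi_s$ is a left subcomodule. It contains $N$, hence the whole summand
$\widetilde V^{\,*}_{\eps_1}$. Take $k$ copies of the coefficient of the highest vector in
$\widetilde V^{\,*}_{\widetilde\omega}$ and $n$ copies of the one in $\widetilde V^{\,*}_{\eps_1}$. Their product is not zero,
since $\D$ has no zero divisors, and it lies in the summand $\widetilde V^{\,*}_{k\widetilde\omega+n\eps_1}$ of
(\ref{sixteen}). So the $\phi_s$ generate $\R^\F$. The density of its fractions follows by applying the approximation of
multiplets given by (\ref{patch}) to the vectors of $V_\mu^\F$. \fine

In homogeneous coordinates the Hopf map expresses the ten generators (\ref{cone}) of the quantum light cone as quadratic
polynomials in the $\phi_s$. The product of unit octonions is deformed as well. Indeed $\E^\F=\A(\sph^7_q)\,j_+(\F)$ is a
twisted tensor product of two copies of $\A(\sph^7_q)$. The entries of $\psi\psi^*$ are coinvariants of degree two, so by
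(\ref{cone}) the matrix $\gamma$ is linear in $z_i,z_i^*$. By (\ref{clutch}), the $*$--homomorphism
$j_-:\A(\sph^7_q)\simeq\F\to\E^\F$ then sends each generator to an expression that is bilinear in the generators of the two
copies. For $q=1$ it is a norm preserving bilinear map $\Rl^8\times\Rl^8\to\Rl^8$.

\section{Conclusions}

The absence of an inclusion $Spin_q(2m)\subset Spin_q(2m+1)$ does not force the structure group of the frame bundle to be a
coalgebra. It does force one to give up covariance under the isometry group, as can be seen semiclassically. Suppose that a
Poisson bivector on $Spin(2m+1)$ makes the left translations a Poisson action, for some $r$--matrix ${\sf r}$, and does the same
for the right translations by $K$, with the standard $r$--matrix ${\sf r}_K$. There are no nonzero $K$--invariants in
$\Lambda^2\mathfrak{so}(2m+1)$, so the bivector is the difference of the right translate of ${\sf r}$ and the left translate of
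${\sf r}_K$. The Jacobi identity then reads $[{\sf r},{\sf r}]=[{\sf r}_K,{\sf r}_K]$. This is impossible, because the left hand
side is invariant under the simple group $Spin(2m+1)$, while the right hand side is a nonzero element of
$\Lambda^3\mathfrak{so}(2m)$. Theorem \ref{main} shows that conformal covariance can be kept instead.

For $m=2$, let $\F$ be the algebra of the factor $SU_q(2)$ of $Spin_q(4)$ that acts on $V_\omega$. We obtain a principal
$SU_q(2)$--bundle over the four--sphere of \cite{DLM}, and the nonzero block of ${\sf e}_\omega$ is, up to a change of basis, the
instanton projection of that paper. With $\mu=(j,j)$, formula (\ref{charge}) gives the charge $\frac23j(j+1)(2j+1)$ for the bundle
of spin $j$. For any $m$, Proposition \ref{kconst} also applies to the fibre $K_q/H_q$, and it deforms the twistor fibration
$SO(2m+1)/U(m)\to\sph^{2m}$ without changing its $K$--theory.

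The polynomial description of our total spaces is the homogeneous one; we have not given an affine algebra with finitely many
generators and relations. Nor have we gone beyond the universal differential calculus. A conformally covariant calculus of
classical dimension would be needed to ask whether the connection $\ell$ satisfies the self--duality equations of its classical
limit in dimensions four and eight.

\end{document}
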